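\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kerf}{\ker\varphi_\T}
\newcommand{\sumt}{\langle\theta-1\rangle}
\newcommand{\sumz}{\langle\theta-z\rangle}

\title{A short proof of toric structure for staged tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A staged tree model is a family of probability distributions on the leaves of a coloured tree. It has toric structure if its prime ideal is binomial in suitable linear coordinates. G\"orgen, Maraj and Nicklasson proved toric structure for trees with the subtree-inclusion property, and for balanced trees continued by stages with this property. We give a short, self-contained proof of their theorem, including its monomial parametrisation. The proof consists of an identity between linear spans and a telescoping substitution, and it uses no equations of the model. The same spans give short proofs of their two theorems on one-stage trees.
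\end{abstract}

\section{Introduction}

\emph{Staged tree models}, due to Smith and Anderson~\cite{SA}, describe a random walk from the root of a tree to one of its leaves, where vertices of the same colour must use the same transition probabilities. The homogeneous relations between the leaf probabilities $p_1,\dots,p_n$ of such a tree $\T$ form a prime ideal $\kerf$. The model has \emph{toric structure} if this ideal is the kernel of a monomial map after a linear change of variables.

Duarte and G\"orgen~\cite{DG} showed that balanced trees are toric in the original variables. The main theorem of G\"orgen, Maraj and Nicklasson \cite[Theorems~5.3 and~5.4]{GMN} establishes toric structure for a much larger class, in which a balanced tree is continued by stages with the subtree-inclusion property. The purpose of this paper is to give a simpler proof of that theorem.

The coin-flip example of \cite{GMN} shows the idea. Toss a coin which lands on heads with probability $x$, and toss it a second time if it does. The three outcomes have probabilities
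\[
p_1=1-x,\qquad p_2=x(1-x),\qquad p_3=x^2 .
\]
Erasing the factors $1-x$ leaves the monomials $1,x,x^2$, which span the same vector space. They are therefore the values of new coordinates, here $p_1+p_2+p_3$, $p_2+p_3$ and $p_3$. We shall see that one label can be erased in this way from every stage with the subtree-inclusion property. This removes the sum-to-one conditions of those stages. The conditions in the balanced part are removed by a substitution which multiplies all coordinates by the same factor.

The only earlier proof we know of is the one in \cite{GMN}; Nicklasson~\cite{N} quotes the theorem when applying it to Bayesian networks. That proof works with equations. It attaches a matrix of linear forms to each stage, and makes the $2\times2$ minors binomial by a carefully ordered sequence of row and column operations, tracked in an auxiliary stratified tree. A separate criterion transfers the conclusion from the minors to $\kerf$. This relies on the result from \cite{DG} that $\kerf$ is a minimal prime of the ideal of model invariants, and the balanced part relies on \cite[Theorem~10]{DG}. None of these steps or results is needed below.

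Several of our ingredients are known. The monomials in the parametrisation are those of \cite{GMN}. The principle that toric structure can be detected by rewriting a parametrisation linearly in terms of monomials appears in \cite[Proposition~2.5]{GMN}, where it is applied to one-stage trees, and more recently in \cite{GKS}. Our substitution is the formula for conditional probabilities in \cite[Lemma~1]{DG}, applied to unnormalised weights. It is familiar elsewhere as Doob's transform, and as weight pushing in automata~\cite{Mohri}; see also the normalisation of labels in~\cite{GS}. Our contribution is the identity in Lemma~\ref{lem:sip}, and the observation that together with this substitution it gives the whole theorem.

Section~\ref{sec:prelim} fixes the definitions and records a fact from linear algebra. Section~\ref{sec:balanced} constructs the substitution, and Section~\ref{sec:extend} proves the main theorem. The remaining two sections are supplements. Section~\ref{sec:one} treats one-stage trees, and Section~\ref{sec:further} weakens the hypotheses of the theorem and discusses its limits. We do not treat the Gr\"obner basis results of \cite[Section~3]{GMN}, which are independent of the main theorem.

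\section{Staged tree models}\label{sec:prelim}

We use the definitions of \cite{GMN}.

\subsection{Combinatorics of staged trees}

A \emph{staged tree} $\T$ is a finite rooted tree, directed away from its root $\rho$, whose internal vertices are partitioned into \emph{stages}. Each stage has its own variables $\theta_1,\dots,\theta_k$, called its labels. Every vertex $v$ of that stage has exactly $k$ children $v_1,\dots,v_k$, and the edge from $v$ to $v_i$ is labelled $\theta_i$. Distinct stages have disjoint sets of labels, and $\Theta$ is the set of all labels. A path may visit a stage more than once.

The \emph{weight} of a directed path is the product of its labels in $\R[\Theta]$. We write $m_1,\dots,m_n$ for the weights of the root-to-leaf paths. Let $\T(v)$ be the tree formed by $v$ and its descendants, and let $t(v)=t_\T(v)$ be the sum of the weights of the $v$-to-leaf paths. Thus
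\begin{equation}\label{eq:t}
t(v)=1 \ \text{ at a leaf},\qquad t(v)=\sum_{i=1}^k\theta_i\,t(v_i)\ \text{ at an internal vertex}.
\end{equation}
The tree is \emph{balanced} if, whenever $u$ and $v$ are in the same stage,
\begin{equation}\label{eq:bal}\tag{$\star$}
t(u_i)\,t(v_j)=t(u_j)\,t(v_i)\quad\text{in }\R[\Theta]\text{ for all } i,j.
\end{equation}

A stage has the \emph{subtree-inclusion property} (SIP) if its labels can be numbered so that, for every vertex $v$ of the stage and every $i$, the tree $\T(v_i)$ contains an identically labelled copy of $\T(v_1)$ rooted at $v_i$. We fix such a numbering and call $\theta_1$ the \emph{first label} of the stage. An \emph{SIP-tree} is one in which every stage has this property.

\subsection{Algebra of staged trees}

Let $d\geq1$ be the depth of $\T$, and let $\sumz\subset\R[\Theta,z]$ be generated by the forms $\theta_1+\dots+\theta_k-z$, one for each stage. The prime ideal of $\T$ is the kernel of
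\[
\varphi_\T\colon \R[p]=\R[p_1,\dots,p_n]\to\R[\Theta,z]/\sumz,\qquad p_r\mapsto z^{d-\deg m_r}\,m_r .
\]
It is homogeneous, since all $p_r$ are sent to forms of degree $d$. Setting $z=1$ turns $\varphi_\T$ into
\[
\pi\colon\R[p]\to R=\R[\Theta]/\sumt,\qquad p_r\mapsto m_r .
\]
Both quotients become polynomial rings when one label of each stage is eliminated. In particular, a form of given degree in $\R[\Theta,z]/\sumz$ is determined by its image in $R$.

For a vertex $v$, let $L(v)\subseteq R$ be the linear span of the weights of the $v$-to-leaf paths. Thus
\begin{equation}\label{eq:L}
L(v)=\R \ \text{ at a leaf},\qquad L(v)=\sum_{i=1}^k\theta_i\,L(v_i)\ \text{ at an internal vertex}.
\end{equation}
By \eqref{eq:t} and induction, $t(w)=1$ in $R$ for every vertex $w$. If $m$ is the weight of a path from $v$ to $w$, then in $R$ it equals $m\,t(w)$, which is a sum of weights of $v$-to-leaf paths. Hence, as in \cite[Lemma~2.3]{GMN},
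\begin{equation}\label{eq:all}
L(v)\text{ contains the weight of every path starting at }v .
\end{equation}

The map $\pi$ sends the space $\R[p]_1$ of linear forms onto $L(\rho)$, and it sends $p_1+\dots+p_n$ to $1$. Another spanning list of $L(\rho)$ therefore gives another coordinate system.

\begin{lem}\label{lem:basis}
Let $\mu_1,\dots,\mu_n\in\R[\Theta]$ be monomials of degree at most $d$, not necessarily distinct, whose classes span $L(\rho)$. Then $\R[p]_1$ has a basis $\ell_1,\dots,\ell_n$ with $\varphi_\T(\ell_r)=z^{d-\deg\mu_r}\mu_r$ for all $r$. If one of the $\mu_r$ is $1$, the basis can be chosen to contain $p_1+\dots+p_n$.
\end{lem}

\begin{proof}
It suffices to arrange $\pi(\ell_r)=\mu_r$. Renumber so that $\mu_1,\dots,\mu_s$ is a basis of $L(\rho)$, with $\mu_1=1$ if $1$ is on the list. Choose linear preimages $\ell_1,\dots,\ell_s$, taking $\ell_1=p_1+\dots+p_n$ if $\mu_1=1$. Their span $U$ is a complement to $\R[p]_1\cap\ker\pi$ in $\R[p]_1$. Let $\kappa_{s+1},\dots,\kappa_n$ be a basis of $\R[p]_1\cap\ker\pi$, and for $r>s$ let $\ell_r$ be $\kappa_r$ plus the preimage of $\mu_r$ in $U$.
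\end{proof}

\section{Balanced staged trees}\label{sec:balanced}

In a balanced tree the labels can be normalised at the cost of one common factor.

\begin{lem}\label{lem:sigma}
Let $\cS$ be a balanced staged tree with root $\rho$ and labels $\Theta_\cS$. There is an $\R$-algebra homomorphism $\sigma$ from $\R[\Theta_\cS]$ to its fraction field which sends the sum of the labels of each stage to $1$, and the weight $m$ of each root-to-leaf path to $m/t_\cS(\rho)$.
\end{lem}

\begin{proof}
Write $t=t_\cS$. No $t(v)$ is zero, since $t(v)\equiv1$ modulo $\sumt$. For a stage with labels $\theta_1,\dots,\theta_k$, choose a vertex $v$ in it and put
\[
\sigma(\theta_i)=\theta_i\,\frac{t(v_i)}{t(v)} .
\]
These fractions sum to $1$ by \eqref{eq:t}. Multiplying \eqref{eq:bal} by $\theta_j$ and summing over $j$ gives $t(u_i)\,t(v)=t(u)\,t(v_i)$, so they do not depend on the choice of $v$. For each edge of a root-to-leaf path we may therefore take $v$ to be the vertex where that edge starts. The product of the ratios $t(v_i)/t(v)$ along the path then telescopes to $1/t(\rho)$.
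\end{proof}

\section{Toric structure beyond the balanced case}\label{sec:extend}

The subtree-inclusion property allows us to erase the first label from the recursion \eqref{eq:L}.

\begin{lem}\label{lem:sip}
If the stage of $v$ has the subtree-inclusion property, then
\[
L(v)=L(v_1)+\sum_{i\geq2}\theta_i\,L(v_i).
\]
\end{lem}

\begin{proof}
Every path starting at $v_1$ has a copy starting at $v_i$, so $L(v_1)\subseteq L(v_i)$ by \eqref{eq:all}. For $f\in L(v_1)$ we thus have
\[
f-\theta_1f=\sum_{i\geq2}\theta_if\ \in\ \sum_{i\geq2}\theta_i\,L(v_i).
\]
Replacing $\theta_1L(v_1)$ by $L(v_1)$ therefore does not change the sum in \eqref{eq:L}.
\end{proof}

We can now prove the main theorem. Toric structure under the hypotheses below is \cite[Theorem~5.4]{GMN}. The case of SIP-trees, with the parametrisation and the last assertion, is \cite[Theorem~5.3]{GMN}.

\begin{thm}[G\"orgen, Maraj, Nicklasson]\label{thm:main}
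Let $\T$ be a staged tree. Let $\cS$ be a subtree with the same root, obtained by deleting the descendants of some vertices, and let $w_1,\dots,w_q$ be the leaves of $\cS$. Call a stage \emph{lower} if it occurs in one of $\T(w_1),\dots,\T(w_q)$. Assume that
\begin{enumerate}
\item $\cS$ is balanced,
\item no internal vertex of $\cS$ belongs to a lower stage, and
\item every lower stage has the subtree-inclusion property.
\end{enumerate}
Then $\T$ has toric structure. More precisely, let $\mu_r$ be obtained from $m_r$ by setting the first label of every lower stage equal to $1$. There is a basis $\ell_1,\dots,\ell_n$ of $\R[p]_1$ for which $\kerf$ is the kernel of the monomial map
\[
\psi\colon\R[\ell_1,\dots,\ell_n]\to\R[\Theta,z],\qquad \ell_r\mapsto z^{d-\deg\mu_r}\mu_r .
\]
If $\T$ is an SIP-tree and $\cS$ is its root alone, then $p_1+\dots+p_n$ can be taken as one of the $\ell_r$.
\end{thm}

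Note that $\psi(\ell_r)$ is the monomial $z^{d-\deg m_r}m_r$ with these first labels replaced by $z$.

\begin{proof}
Expand $L(\rho)$ down to the leaves, using Lemma~\ref{lem:sip} at the vertices of lower stages and \eqref{eq:L} at all others. The result is $L(\rho)=\R\mu_1+\dots+\R\mu_n$. Take the basis $\ell_1,\dots,\ell_n$ from Lemma~\ref{lem:basis}. Then $\varphi_\T$ is $\psi$ followed by the quotient map, so $\ker\psi\subseteq\kerf$.

For the other inclusion, take the map $\sigma$ of Lemma~\ref{lem:sigma}. By the second hypothesis the labels of lower stages do not occur in $\cS$. We can therefore extend $\sigma$ to a homomorphism $\R[\Theta]\to\R(\Theta)$ by setting, in each lower stage,
\[
\sigma(\theta_i)=\theta_i\ \text{ for } i\geq2,\qquad \sigma(\theta_1)=1-\sum_{i\geq2}\theta_i .
\]
Now $\sigma$ vanishes on $\sumt$. Each $\mu_r$ is the weight of a root-to-leaf path of $\cS$ times a product of labels fixed by $\sigma$, so $\sigma(\mu_r)=\mu_r/t_\cS(\rho)$. Let $F(\ell_1,\dots,\ell_n)\in\kerf$ be homogeneous of degree $e$. Then $F(\mu_1,\dots,\mu_n)$ lies in $\sumt$, and hence
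\[
0=\sigma\bigl(F(\mu_1,\dots,\mu_n)\bigr)=\frac{F(\mu_1,\dots,\mu_n)}{t_\cS(\rho)^e}\qquad\text{in }\R(\Theta).
\]
So the form $\psi(F)\in\R[\Theta,z]$ vanishes on setting $z=1$, which means that it is zero. As $\kerf$ is homogeneous, $\kerf=\ker\psi$.

Finally, if $\cS$ is the root alone, the path which always follows the first label has $\mu_r=1$, and the last assertion of Lemma~\ref{lem:basis} applies.
\end{proof}

\begin{rmk}
The proof works over any field. It is also constructive: the $\mu_r$ are read off the tree, and Lemma~\ref{lem:basis} finds the new coordinates by solving linear equations.
\end{rmk}

\begin{ex}
The Bayesian network $X\to Z\leftarrow Y$ on binary variables has a tree with weights $m_{ijk}=a_ib_jc_{ijk}$. Let $\cS$ be the part carrying the labels $a_i$ and $b_j$. Then $\mu_{ij1}=a_ib_j$ and $\mu_{ij2}=a_ib_jc_{ij2}$, with coordinates $\ell_{ij1}=p_{ij1}+p_{ij2}$ and $\ell_{ij2}=p_{ij2}$. On $\cS$ the substitution is $\sigma(a_i)=a_i/(a_1+a_2)$ and $\sigma(b_j)=b_j/(b_1+b_2)$. The ideal $\kerf$ is generated by $\ell_{111}\ell_{221}-\ell_{121}\ell_{211}$.
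\end{ex}

\section{One-stage trees}\label{sec:one}

The spaces $L(v)$ also give the other two theorems on toric structure in \cite{GMN}. Let $\T$ have a single stage, with $k$ labels. Then $R$ is a polynomial ring in any $k-1$ of the labels, and the space $P_e\subset R$ of polynomials of degree at most $e$ does not depend on this choice.

If $L(\rho)$ has a basis of monomials in some $k-1$ of the labels, then $\T$ has toric structure. Indeed, there are at most $n$ such monomials, and they lie in $P_d$. After repeating some of them we can apply Lemma~\ref{lem:basis}. It turns $\varphi_\T$ into a monomial map to the polynomial ring in $z$ and the chosen labels.

\begin{thm}[{\cite[Theorem~6.5]{GMN}}]
A one-stage tree with $k=2$ has toric structure, and the image of $\varphi_\T$ is the $d$-th Veronese algebra of $\R[\theta_1,\theta_2]$.
\end{thm}

\begin{proof}
In $R=\R[\theta_2]$, the initial segments of a longest path have weights of degrees $0,1,\dots,d$. So $L(\rho)=P_d$ by \eqref{eq:all}. This space has a monomial basis, and after homogenising it consists of all forms of degree $d$.
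\end{proof}

The next proof replaces an inspection of twenty trees in \cite{GMN}.

\begin{thm}[{\cite[Theorem~6.7]{GMN}}]
A one-stage tree with $k=3$ and $d\leq3$ has toric structure.
\end{thm}

\begin{proof}
Let $m_w$ be the weight of the path from $\rho$ to $w$. The three labels span $P_1$, so \eqref{eq:all} gives $L(\rho)=\sum_w m_wP_1$, summed over the internal vertices $w$. Note also that $P_1+\theta_iP_1+\theta_jP_1=P_2$ for $i\neq j$.

If the internal vertices form a single path from the root, their weights involve at most two labels, and we are done. Otherwise, if the root has only one internal child, that child has at least two internal children, and $L(\rho)=P_1+\theta_iP_2$ for some $i$.

In the remaining case the root has at least two internal children, so $P_2\subseteq L(\rho)$. Write $R=\R[x,y]$, and let $W$ be the span of the quadratic leading forms of the $m_w$, for internal vertices $w$ at distance two from the root. Then $L(\rho)=P_2+xW+yW$, and there are three possibilities.
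\begin{enumerate}
\item If $\dim W\leq1$, then $L(\rho)$ is $P_2$, or $P_2+\theta_i\theta_jP_1$ for some $i,j$.
\item If $\dim W\geq2$ and the forms in $W$ have a common linear factor, this factor is the leading form of some $\theta_i$, and $W$ consists of all its quadratic multiples. Then $L(\rho)=P_2+\theta_iP_2$.
\item Otherwise $W$ contains two coprime forms $g,g'$: any basis if $\dim W=2$, and $x^2,y^2$ if $\dim W=3$. The four cubics $xg,yg,xg',yg'$ are linearly independent, so $L(\rho)=P_3$.
\end{enumerate}
Each of the spaces found has a basis of monomials in two suitable labels.
\end{proof}

\section{Further directions}\label{sec:further}

Lemma~\ref{lem:sip} applies wherever the stage lies in the tree. The proof of Theorem~\ref{thm:main} therefore does not need the two kinds of stages to be separated by a cut.

\begin{prop}\label{prop:general}
Let $C$ be any set of stages of $\T$ with the subtree-inclusion property. Let $h(v)$ be obtained from $t(v)$ by specialising the labels of each stage in $C$ to $(1,0,\dots,0)$. If \eqref{eq:bal} holds in every stage of $\T$ with $h$ in place of $t$, then $\T$ has toric structure, with the parametrisation of Theorem~\ref{thm:main} for $C$ in place of the lower stages.
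\end{prop}

\begin{proof}
Only the construction of $\sigma$ changes. We have $h(v)=1$ at the leaves, $h(v)=h(v_1)$ in the stages of $C$, and $h(v)=\sum_i\theta_ih(v_i)$ elsewhere. So $h(v)$ equals $1$ in $R$ and is non-zero. As in Lemma~\ref{lem:sigma}, the ratio $h(v_i)/h(v)$ depends only on $i$ and the stage of $v$; for a stage in $C$, take $j=1$ in \eqref{eq:bal}. Put $\sigma(\theta_i)=\theta_ih(v_i)/h(v)$, except that $\sigma(\theta_1)=1-\sum_{i\geq2}\sigma(\theta_i)$ in the stages of $C$. Then $\sigma$ vanishes on $\sumt$. The edges whose labels are erased in $\mu_r$ have ratio $1$, so telescoping gives $\sigma(\mu_r)=\mu_r/h(\rho)$.
\end{proof}

In the setting of Theorem~\ref{thm:main}, we have $h=1$ on the trees $\T(w_j)$ and $h=t_\cS$ on $\cS$, so the hypothesis of Proposition~\ref{prop:general} holds.

Some hypothesis is necessary, because the conjectures in \cite{GMN} that all staged trees, all Bayesian networks, or all one-stage trees have toric structure are false. Nicklasson~\cite{N} found a Bayesian network without toric structure, Maraj and Pal~\cite{MP} found a one-stage example, and further examples appear in \cite{BDGMM}. Individual models can be tested with the algorithm of Kahle and Vill~\cite{KV}. It would be interesting to describe combinatorially all trees for which $L(\rho)$ has a monomial basis after one label of each stage is eliminated.

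\end{document}
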